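\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\p{{\bf P}}
\def\cO{{\cal O}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{A short proof of Amerik's theorem on endomorphisms of
projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amerik proved that a projective bundle has an endomorphism of degree $>1$
over its base exactly when some finite covering of the base makes it
trivial. We give a proof in which the covering is written down by explicit
equations. It needs neither geometric invariant theory nor the density of
preperiodic points. We also give a short proof of her splitting theorem
in rank 2.
\end{abstract}

Let $B$ be a smooth complex projective variety and $p:X\to B$ a projective
bundle with fiber $\p^r$, $r\geq 1$. Each fiber has many endomorphisms of
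degree greater than one, and one may ask:

\medskip
{\it When do such maps of the fibers fit together into an endomorphism
$f$ of $X$ over $B$, that is, with $p\circ f=p$?}
\medskip

The answer is the main theorem of \cite{A}.

\head{Theorem 1} (Amerik) {\it The bundle $X$ has an endomorphism over $B$
of degree greater than one if and only if some finite base change makes
it trivial.

In that case the base change can be taken unramified, and $X$ is the flat
bundle attached to a representation $\pi_1(B)\to PGL(r+1)$ with finite
image.}

\bigskip

The substance is the ``only if'' part. In \cite{A} one shows that the
endomorphisms of $\p^r$ of a given large degree form an affine variety, and
that $PGL(r+1)$ acts on it with finite stabilizers. Invariant theory then
gives an affine geometric quotient. The map from $B$ to this quotient is
constant, which allows one to move the transition functions of $X$ into a
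stabilizer. The same method is used in \cite{AK} and \cite{BL}.

When $B$ is a curve, Petsche, Szpiro and Tepper \cite{PST} obtain a version
of the theorem from a criterion for isotriviality, which they prove in two
ways. One is again by invariant theory. The other extends work of Benedetto
\cite{Be} and Baker \cite{Ba} on $\p^1$, and uses non-archimedean filled
Julia sets and their transfinite diameters. Both rely on the Zariski
density of preperiodic points \cite{F}.

Our proof is as follows. After a first base change, $X=\p(E)$ and $f$ lifts
to a homogeneous map $F:E\to E$. Take {\it any} basis $e_1,\dots,e_n$ of
{\it one} fiber of $E$, and write $F(e_i)=\sum_j a_{ij}e_j$. Keeping the
constants $a_{ij}$, impose the equations
$$F(v_i)=\sum_j a_{ij}v_j$$
in every fiber. The component of the solution set through
$(e_1,\dots,e_n)$ is a finite covering of $B$, and the $v_i$ trivialize $E$
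on it. To check this, one needs only a dimension count and the fact that a
space of global sections is finite-dimensional.

Several ingredients come from earlier work. Lifting $f$ and choosing a
basis adapted to the lift is the approach of \cite{Ba} and \cite{PST},
where one looks for preperiodic vectors. The growth of vanishing orders in
Lemma 1.3 is the usual mechanism behind canonical heights. Trivializing a
bundle by solving equations for a frame is how Lange and Stuhler
(\cite{LS}, Satz 1.4), using Lang's theorem, treat bundles isomorphic to
their Frobenius pull-back. What I have not found elsewhere is the idea of
fitting the equations to an arbitrary basis, so that no special basis has
to be shown to exist. The ``if'' part was already short: we give Amerik's
construction, preceded by a standard descent argument.

The second theorem of \cite{A} concerns endomorphisms which may permute the
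fibers. Its proof there also uses invariant theory. In Section 2, which is
not needed for Theorem 1, we give a direct one.

\head{Theorem 2} (Amerik) {\it Let $E$ be a vector bundle of rank 2 on $B$.
Suppose that $\p(E)$ has an endomorphism which lies over an endomorphism of
$B$ and has degree greater than one on the fibers. Then some finite base
change turns $E$ into a sum of two line bundles.}

\bigskip

Varieties are reduced and irreducible, and a finite base change is a finite
surjective morphism of varieties. Projective bundles are locally trivial in
the \'etale (equivalently, analytic) topology, and are not assumed to come
from vector bundles. We write $\p(E)$ for the bundle of lines in $E$.
A {\it homogeneous map of degree $d$} between vector bundles is a morphism
$F$ over the base given in local trivializations by forms of degree $d$.
It is {\it nondegenerate} if $F(v)\neq 0$ whenever $v\neq 0$.

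\head{1. Proof of Theorem 1}
\medskip

We start with the last assertion and the ``if'' part. Suppose that
$X'=X\times_BB'\cong B'\times\p^r$ for a finite base change $B'\to B$.
Replacing $B'$ by the normalization of $B$ in a Galois closure of $\C(B')$,
we may assume that $B=B'/\Gamma$ for a finite group $\Gamma$. As $p$ is
flat, $X=X'/\Gamma$.

Every morphism from the projective variety $B'$ to the affine variety
$PGL(r+1)$ is constant. So $\Gamma$ acts on $B'\times\p^r$ by
$\gamma(b,x)=(\gamma b,\rho(\gamma)x)$ for a homomorphism
$\rho:\Gamma\to PGL(r+1)$. If $\gamma$ fixes a point of $B'$, it acts
trivially on the fiber of $X\times_BB'$ over that point, so
$\rho(\gamma)=1$. Hence $G=\rho(\Gamma)$ acts freely on $B''=B'/\ker\rho$.
The covering $B''\to B$ is therefore unramified, and
$$X=(B''\times\p^r)/G.$$
This is the last assertion of the theorem.

To get an endomorphism of $X$ over $B$, it now suffices to find one of
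$\p^r=\p(V)$ commuting with $G$. We follow \cite{A}. Let $H$ be the inverse
image of $G$ in $SL(V)$, a finite group. The $H$-invariant forms
$\prod_{h\in H}(\ell\circ h)^2$, $\ell\in V^*$, have degree $2|H|\geq 4$
and no common zero in $\p(V)$. By Bertini's theorem, a general linear
combination $q$ of them defines a smooth hypersurface. Its differential
$dq:V\to V^*$ is thus nondegenerate, $H$-equivariant and homogeneous of
degree at least 3. The same construction for $V^*$ gives a map $V^*\to V$.
The composite induces an endomorphism of $\p(V)$ of degree greater than one
which commutes with $G$. This proves the ``if'' part.

\medskip

The ``only if'' part will follow from a statement about vector bundles.

\head{Proposition 1.1} {\it Let $E$ be a vector bundle of rank $n$ on a
projective variety $B$, possibly singular. Let $F:E\to E$ be a
nondegenerate homogeneous map of degree $d\geq 2$. Then some finite base
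change makes $E$ trivial.}

\bigskip

We prove two lemmas under these hypotheses.

\head{Lemma 1.2} {\it Let $(a_{ij})$ be any complex $n\times n$ matrix, and
let $Z$ be the closed subset of the total space of $E^{\oplus n}$ defined by
$$F(v_i)=\sum_{j=1}^n a_{ij}v_j,\qquad i=1,\dots,n.$$
Then every irreducible component of $Z$ is finite and surjective over $B$.}

\pf{Proof:} Embed $E^{\oplus n}$ in $\p(E^{\oplus n}\oplus\cO_B)$ as the
locus where the last coordinate $t$ is nonzero. The homogenized equations
$F(v_i)=t^{d-1}\sum_j a_{ij}v_j$ have no solution at infinity, since $t=0$
forces all $v_i=0$. So $Z$ is both projective and affine over $B$, hence
finite over $B$.

On the other hand, $Z$ is locally given by $n^2$ equations in a variety of
dimension $\dim B+n^2$. Each component therefore has dimension at least
$\dim B$, and so maps onto $B$. \hfill$\square$

\head{Lemma 1.3} {\it A nonzero global section of $E$ vanishes nowhere.}

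\pf{Proof:} Fix $b\in B$, and let $W_k\subset H^0(B,E)$ be the subspace of
sections vanishing to order at least $k$ at $b$, that is, modulo
${\mathfrak m}_b^k$. The $W_k$ decrease, and their intersection is zero by
Krull's intersection theorem. Since $H^0(B,E)$ is finite-dimensional,
$W_k=0$ for large $k$.

But $s\mapsto F\circ s$ takes nonzero elements of $W_k$ to nonzero elements
of $W_{dk}$. If $W_1$ were nonzero, all the spaces $W_d,W_{d^2},\dots$
would be nonzero too. Hence $W_1=0$. \hfill$\square$

\pf{Proof of Proposition 1.1:} Choose a basis $e=(e_1,\dots,e_n)$ of one
fiber of $E$, and define $a_{ij}$ by $F(e_i)=\sum_j a_{ij}e_j$. Then $e$ is
a point of $Z$. Let $B'$ be an irreducible component of $Z$ containing $e$.
By Lemma 1.2, $B'\to B$ is a finite base change. In particular $B'$ is
projective.

The vectors $v_1,\dots,v_n$ are sections of the pull-back $E'$ of $E$ to
$B'$. For constants $c_i$ not all zero, the section $\sum c_iv_i$ is
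nonzero at $e$. By Lemma 1.3, applied to $E'$ and the pull-back of $F$, it
vanishes nowhere. So the $v_i$ form a basis of every fiber of $E'$.
\hfill$\square$

\pf{Proof of the ``only if'' part:} Let $f$ be an endomorphism of $X$ over
$B$ of degree greater than one. On the fibers it is given by forms of some
degree $d\geq 2$. We only have to lift $f$ to a vector bundle after a
finite base change.

In each fiber $f$ has a fixed point, since its Lefschetz number is
$1+d+\dots+d^r\neq 0$. It has only finitely many, since on a curve of fixed
points $\cO(1)$ and $\cO(d)$ would have the same degree. So the fixed locus
of $f$ has a component which is finite and surjective over $B$. After base
change to this component, we may assume that $p$ has a section $\sigma$
with $f\circ\sigma=\sigma$.

Two line bundles on a projective bundle which have the same degree on the
fibers differ by a pull-back from the base. If both are trivialized along
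$\sigma$, there is thus a unique isomorphism between them respecting the
trivializations. It follows that the locally defined bundles $\cO(1)$,
twisted so as to be trivialized along $\sigma$, glue to a line bundle $L$
on $X$. It also follows that $f^*L\cong L^{d}$, because
$f\circ\sigma=\sigma$.

Put $E=(p_*L)^*$, so that $X=\p(E)$. Pull-back by $f$ gives a map
$$E^*=p_*L\longrightarrow p_*(L^{d})=S^dE^*,$$
that is, a homogeneous map $F:E\to E$ of degree $d$. On each fiber $F$
consists of the forms defining the morphism $f$, so it is nondegenerate.
By Proposition 1.1, a further finite base change makes $E$, and hence $X$,
trivial. \hfill$\square$

\head{Remark:} The freedom to choose $(a_{ij})$ matters. For
$F(x,y)=(x^2+y^2,xy)$, all solutions of $F(v)=v$ lie on the line $y=0$, so
the identity matrix would give no basis. Note also that Proposition 1.1 and
its proof are valid over any algebraically closed field.

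\head{2. Proof of Theorem 2}
\medskip

As in \cite{A}, we find two disjoint sections in the ramification divisor.
Here their disjointness comes from the resultant of two binary forms.

Let $f$ be the endomorphism, $g$ the induced map of $B$, and $d\geq 2$ the
degree on the fibers. Write $f^*\cO(1)=\cO(d)\otimes p^*M$. Then $f$ is
given by a nondegenerate homogeneous map $F:E\to W$ of degree $d$, where
$W=g^*E\otimes M$. Put
$$T=\det W\otimes(\det E)^{-d}.$$
In local trivializations $F$ is a pair of binary forms without a common
root. Replacing $F$ by $\beta\circ F\circ\alpha^{-1}$, with
$\alpha,\beta\in GL(2)$, multiplies their resultant by
$(\det\beta)^d(\det\alpha)^{-d^2}$. So the resultant is a nowhere vanishing
section of $T^d$, and $T^d$ is trivial.

The Jacobian determinant of $F$ along the fibers is a section of
$$\cO(2d-2)\otimes p^*\bigl(\det W\otimes(\det E)^{-1}\bigr).$$
Its zero divisor $R$ cuts out on each fiber the ramification divisor of a
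map of degree $d$, in which all multiplicities are at most $d-1$. In
particular $R$ is finite over $B$, and each component of $R$ dominates $B$.

Replace $B$ by its normalization in a splitting field of the Jacobian over
$\C(B)$. Each component of $R$ is now finite and birational over a normal
base, so it is a section. Write $R=S_1+\dots+S_{2d-2}$, listing equal
sections consecutively. The section $S_i$ is the kernel of a surjection
$\ell_i:E\to L_i$ onto a line bundle, so
$\cO(S_i)=\cO(1)\otimes p^*L_i$ and
$$L_1\otimes\dots\otimes L_{2d-2}\cong\det W\otimes(\det E)^{-1}.$$

No section occurs $d$ times in $R$, so $S_i\neq S_{i+d-1}$ for
$1\leq i\leq d-1$. Thus $\ell_i\wedge\ell_{i+d-1}$ is a nonzero section of
$L_i\otimes L_{i+d-1}\otimes(\det E)^{-1}$, and
$$\prod_{i=1}^{d-1}(\ell_i\wedge\ell_{i+d-1})$$
is a nonzero section of $T$. Its $d$-th power is a nonzero constant, so
none of the factors vanishes anywhere. In particular
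$(\ell_1,\ell_d):E\to L_1\oplus L_d$ is an isomorphism. \hfill$\square$

\end{document}
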